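\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\tE}{\widetilde E}
\newcommand{\be}{\mathbf e}
\newcommand{\dil}{\mathrm{dil}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
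\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\pr}{pr}

\title{The tropical $n$-gonal construction in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ohrle and Zakharov proved tropical analogues of the theorems of Pantazis and Recillas for generic towers of degree $n=2$ and $n=3$ over a tree. We extend their results on Prym varieties to every $n$, without genericity assumptions. For an arbitrary double cover of an $n$-gonal graph, the dual of the Prym variety has a free isogeny onto a subvariety of the Jacobian of the $n$-gonal construction, and we determine exactly when it is an isomorphism. For a free double cover, the Prym variety is the continuous Prym--Tyurin variety, of exponent $2^{n-3}$, of either half of the construction, and we determine exactly when it embeds in the Jacobian. We also prove a Recillas theorem for every harmonic morphism of degree four, over any base graph. Our main tool is a lifting theorem for cycles on covers whose monodromy is a reflection group.
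\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A metric graph has a Jacobian~\cite{MZ}, and a harmonic double cover of metric graphs has a Prym variety~\cite{JL}. A basic question about these tropical abelian varieties is which of the relations among their algebraic counterparts they inherit.

Many such relations come from Donagi's $n$-gonal construction~\cite{Do}. Its input is a double cover of a curve with a degree $n$ map to $\PP^1$, and its output is a cover of $\PP^1$ of degree $2^n$. Under restrictions on the ramification, one has the following results.
\begin{itemize}
\item For $n=2$, the Prym varieties of the input and the output are dual~\cite{Pa}. For general $n$, Kanev and Lange~\cite{KL} constructed an isogeny from the dual Prym variety to a subvariety of the Jacobian of the output. They conjectured that it is an isomorphism for simple ramification, and proved this for $n=3$ and for \'etale double covers.
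\item If the double cover is \'etale, the output splits into two halves. The Prym variety is the Jacobian of a half for $n=3$~\cite{Re}, its Prym variety for $n=4$~\cite{Do}, and a Prym--Tyurin variety in its Jacobian in general~\cite{Ka}.
\end{itemize}

R\"ohrle and Zakharov~\cite{RZ} defined the tropical $n$-gonal construction $\tPi\to K$ of a \emph{tower of degree $n$}
\[
\tGa\overset{\pi}{\longrightarrow}\Ga\overset{f}{\longrightarrow}K,
\]
that is, of a pair of harmonic morphisms of metric graphs with $\deg\pi=2$ and $\deg f=n$. Their two main theorems assume that $K$ is a tree. Theorem~1.1 of~\cite{RZ} is the duality for $n=2$, provided that no fiber of $f$ contains two dilated points. Theorem~1.2 of~\cite{RZ} is the Recillas isomorphism for $n=3$, provided that $\pi$ is free, so that the tetragonal graph has no fiber of profile $(4)$ or $(2,2)$. R\"ohrle and Saillez~\cite{RS} then treated $n=4$, for free $\pi$ and with the same two profiles excluded. The tropical Recillas theorem has since been applied in~\cite{Z1,Z2}.

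In this paper we treat all $n$ and all dilation profiles. To state the results, let $X$ be a metric graph and $E$ a self-adjoint endomorphism of $H_1(X,\ZZ)$ with $E^2=mE$. We denote by $P_d(X,E)\subset\Jac(X)$ the image of $E$. It is covered by a principally polarized \emph{continuous Prym--Tyurin variety} $P_c(X,E)$ of \emph{exponent} $m$ (Definition~\ref{def:PT}). If $\iota$ is the involution of a double cover and $E=1-\iota$, these are the divisorial and continuous Prym varieties $\Prym_d$ and $\Prym_c$ of~\cite{RZ}. The two agree for free covers, and we then write $\Prym$.

The sheets of $\tPi$ are the ways $\mu$ of lifting the $n$ sheets of $\Ga$ to $\tGa$. Let $\delta(\mu,\nu)$ be the number of sheets on which two lifts differ. If $K$ is a tree, the correspondence
\[
\tE:\mu\longmapsto-\sum_\nu\delta(\mu,\nu)\,\nu
\]
satisfies $\tE^2=2^{n-1}\tE$ on $H_1(\tPi,\ZZ)$. For $n=2$ it acts as $1-\iota$.

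Let $\Ga_\dil\subset\Ga$ be the dilation subgraph of $\pi$ and let $K_\dil=f(\Ga_\dil)$. For an edge $e$ of $K$, let $b(e)$ be the sum of the local degrees $d_f(y)$ of the dilated edges $y$ over $e$. An \emph{obstruction} is a nonempty set $Z$ of free edges of $\Ga$ lying over $K_\dil$ such that every free vertex of $\Ga$ meets an even number of edges of $Z$, and every edge $e$ of $K$ with $b(e)=1$ has an even number of preimages in $Z$.

\begin{theorem}\label{thm:A}
Let $\tGa\to\Ga\to K$ be any tower of degree $n\ge2$ over a tree, with $\Ga$ connected. Let $d$ and $d'$ be the numbers of connected components of $\Ga_\dil$ and $K_\dil$.
\begin{enumerate}
\item There is a canonical free isogeny
\[
\Phi:\Prym_d(\tGa/\Ga)^\vee\longrightarrow P_d(\tPi,\tE).
\]
It pulls back the polarization induced by $\Jac(\tPi)$ to $2^{n-2}$ times the polarization induced by $\Prym_c(\tGa/\Ga)^\vee$.
\item The isogeny $\Phi$ is an isomorphism if and only if $d=d'$ and there is no obstruction. Otherwise, no isomorphism of the two tori relates the polarizations in this way.
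\item If there is no obstruction, then $\Ker\Phi\cong(\ZZ/2\ZZ)^{d-d'}$.
\end{enumerate}
\end{theorem}

There are no obstructions for $n=2$, since an edge of $K_\dil$ then has either no free preimage, or exactly one and $b(e)=1$. So the bigonal duality holds precisely when $d=d'$. This includes the generic towers of~\cite[Theorem~1.1]{RZ}, for which $\Ga_\dil\to K_\dil$ is bijective. There are also no obstructions if no edge is dilated. In particular, $\Phi$ is an isomorphism for every $n$ when the dilated points are vertices in distinct fibers, which is a tropical analogue of the statement conjectured in~\cite{KL}.

If $\pi$ is free and $K$ is a tree, then $\tPi$ splits by parity into two \emph{halves} of degree $2^{n-1}$. On a half $\Pi$ we use the correspondence $E:\mu\mapsto-\frac12\sum_\nu\delta(\mu,\nu)\nu$, where $\nu$ runs over the sheets of $\Pi$. On cycles, $E=1$ for $n=3$ and $E=1-\iota$ for $n=4$.

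\begin{theorem}\label{thm:B}
Let $\tGa\to\Ga\to K$ be a tower of degree $n\ge3$ over a tree, with $\pi$ free and $\tGa$ connected. Let $\Pi$ be either half of the $n$-gonal construction.
\begin{enumerate}
\item We have $E^2=2^{n-3}E$, and there is an isomorphism of principally polarized tropical abelian varieties
\[
\Prym(\tGa/\Ga)\cong P_c(\Pi,E).
\]
\item Let $K_\Pi\subset K$ be the subgraph of points over which all local degrees of $f$ are even and $\Pi$ has a point of local degree one. The resulting map $\Prym(\tGa/\Ga)\to\Jac(\Pi)$ is injective if and only if $K_\Pi$ is empty or connected. In particular, it is always injective for odd $n$.
\end{enumerate}
\end{theorem}

The case $n=3$ is the isomorphism of~\cite[Theorem~1.2]{RZ}, and the case $n=4$ contains the isomorphisms of~\cite[Theorem~1.1]{RS}. Our third result removes every hypothesis from the tropical Recillas isomorphism, including the one on the base. Fourfold covers of algebraic curves of arbitrary genus were studied in~\cite{RR}.

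\begin{theorem}\label{thm:C}
Let $k:\Pi\to K$ be any harmonic morphism of degree four onto a connected metric graph, and let $\tGa\to\Ga\to K$ be its Recillas construction. Let $\pr$ be the orthogonal projection of $H_1(\Pi,\RR)$ onto the kernel of $k_*$. Then $\Prym_c(\tGa/\Ga)$ is the principally polarized tropical abelian variety defined by the integration pairing on the lattice
\[
\pr\big\{\gamma\in H_1(\Pi,\ZZ): k_*\gamma\in2H_1(K,\ZZ)\big\}.
\]
In particular, $\Prym_c(\tGa/\Ga)\cong\Jac(\Pi)$ whenever $K$ is a tree.
\end{theorem}

We go further in two directions. Theorem~\ref{thm:weyl} extends Theorem~\ref{thm:B}(1) to all primitive weights of all irreducible simply laced root systems of rank at least two. Theorem~\ref{thm:base} compares the cycles on $\tPi$ and on $\tGa$ for every $n$ and every base graph. All our results concern tropical abelian varieties. We do not extend the invertibility statements of~\cite{RZ}, which are shown there to fail for non-generic input.

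Our technique differs from that of~\cite{RZ}, where the isomorphisms are detected by intersection theory. We regard cycles on a cover as cycles on $K$ with coefficients in a lattice, and compute the obstruction to lifting them. For a reflection group this obstruction vanishes, because simple roots are linearly independent. Several ingredients are borrowed. The Weyl group viewpoint and the correspondences come from~\cite{Ka,KL}, and a correspondence was used tropically for $n=4$ in~\cite{RS}. Labelings of sheets appear in~\cite{CD} and~\cite[Proposition~2.1]{RZ}. Cycle lattices of degenerate $W(E_6)$-covers were studied in~\cite{ADFIO}.

\subsection*{Organization of the article}
Section~\ref{sec:graphs} describes the constructions in terms of finite groups. Section~\ref{sec:homology} contains the lifting theorem. In Section~\ref{sec:tav} we define tropical Prym--Tyurin varieties and compute them for Weyl groups. The main theorems are proved in Section~\ref{sec:proofs}.

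\section{Graphs, finite groups, and the \texorpdfstring{$n$}{n}-gonal construction}\label{sec:graphs}

\subsection{Harmonic morphisms and towers}
All graphs are finite with finite edge lengths, and morphisms contract no edges. The infinite rays attached in~\cite{RZ} carry no cycles, and we omit them. A \emph{point} is a vertex or an edge. The base $K$ is connected, but graphs over it need not be. We orient each edge $e$ of $K$, from $\partial_0e$ to $\partial_1e$, and orient all covers compatibly.

A \emph{harmonic morphism} $f:\Ga\to K$ has positive integer local degrees $d_f(y)$. For each vertex $v$ and each half-edge $h$ at $f(v)$, the degrees of the half-edges at $v$ over $h$ add up to $d_f(v)$. Edge lengths satisfy $\ell(y)=\ell(f(y))/d_f(y)$. The pullback $f^*(x)=\sum_{f(y)=x}d_f(y)\,y$ is an injective map of chain complexes. For a double cover $\pi:\tGa\to\Ga$, a point $y\in\Ga$ is \emph{free} if it has two preimages $y^\pm$, and \emph{dilated} if it has one.

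We recall the $n$-gonal construction $p:\tPi\to K$ from~\cite[Section~2.2]{RZ}. Its points over $x\in K$ are the effective combinations $D$ of points of $\tGa$ with $\pi_*D=f^*(x)$, and incidence is induced from $\tGa$. If $k_y$ is the coefficient of $y^+$ in $D$, then
\begin{equation}\label{eq:degree}
d_p(D)=\prod_{y\in f^{-1}(x)\text{ free}}\binom{d_f(y)}{k_y}\prod_{y\in f^{-1}(x)\text{ dilated}}2^{d_f(y)}.
\end{equation}

\subsection{Monodromy data}
Fix a spanning tree $T\subset K$ and a finite group $W$.

\begin{definition}
A \emph{$W$-datum} on $K$ consists of a \emph{local group} $W_x\subset W$ for each point $x$ and an element $g_e\in W$ for each edge $e$, such that
\[
W_e\subset W_{\partial_0e},\qquad g_eW_eg_e^{-1}\subset W_{\partial_1e},\qquad g_e=1\ \text{ for } e\in T.
\]
Its \emph{monodromy group} $G$ is generated by all $W_x$ and $g_e$.
\end{definition}

Given a datum, a finite $W$-set $O$ defines a harmonic morphism $X_O\to K$. The points over $x$ are the $W_x$-orbits in $O$, and the local degree of an orbit is its cardinality. The edge $W_e\mu$ goes from $W_{\partial_0e}\mu$ to $W_{\partial_1e}g_e\mu$.

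Let $S=\{\pm1,\dots,\pm n\}$, and let $W(B_n)$ be the group of permutations of $S$ commuting with $i\mapsto-i$. Its \emph{short reflections} are the transpositions $(i,-i)$. Its \emph{long reflections} are the elements $(i,j)(-i,-j)$ with $j\ne\pm i$, and they generate $W(D_n)$. Let $\Sigma$ be the set of \emph{sections}, meaning subsets $\mu\subset S$ that contain exactly one element of each pair $\pm i$. Then $\delta(\mu,\nu)=|\mu\setminus\nu|$.

\begin{proposition}\label{prop:datum}
Every tower of degree $n$ has the form $X_S\to X_{S/\pm}\to K$ for a $W(B_n)$-datum with local groups
\begin{equation}\label{eq:local}
W_x=\prod_{y\in f^{-1}(x)\text{ free}}S_{d_f(y)}\times\prod_{y\in f^{-1}(x)\text{ dilated}}W(B_{d_f(y)}),
\end{equation}
where the symmetric groups are generated by long reflections. Its $n$-gonal construction is $X_\Sigma$.
\end{proposition}

\begin{proof}
A \emph{labeling} over $x$ is a map $\lambda:S\to(f\pi)^{-1}(x)$ such that $\lambda(-i)=\iota\lambda(i)$ and each point $z$ has $d_{f\pi}(z)$ preimages. The group $W(B_n)$ acts transitively on the labelings over $x$. For an edge $e$, let $r_0,r_1$ be the endpoint maps on the edges of $\tGa$ over $e$. By harmonicity, composing with $r_j$ turns a labeling over $e$ into a labeling over $\partial_je$. By transitivity, every labeling over $\partial_je$ arises in this way.

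Moving outwards along $T$, we can therefore choose labelings $\lambda_x$ with $r_j\lambda_e=\lambda_{\partial_je}$ for $e\in T$ and $j=0,1$. For each remaining edge, choose $\lambda_e$ and $g_e$ with $r_0\lambda_e=\lambda_{\partial_0e}$ and $r_1\lambda_e=\lambda_{\partial_1e}g_e$. The groups $W_x=\{w:\lambda_xw=\lambda_x\}$ and the elements $g_e$ form a datum. The group $W_x$ has the form~\eqref{eq:local} and its orbits on $S$ are the fibers of $\lambda_x$, so $X_S=\tGa$. Finally, $\mu\mapsto\sum_{i\in\mu}\lambda_x(i)$ identifies the $W_x$-orbits in $\Sigma$ with the points of $\tPi$ over $x$, and the cardinalities of these orbits are given by~\eqref{eq:degree}.
\end{proof}

If $\pi$ is free and $K$ is a tree, this datum lies in $W(D_n)$. That group has two orbits $\Sigma_\pm$ on $\Sigma$, and the halves of $\tPi$ are the graphs $X_{\Sigma_\pm}$.

\subsection{The Recillas construction}\label{sec:recillas}
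By the same argument, any harmonic morphism $k:\Pi\to K$ of degree four is $X_{\{1,2,3,4\}}$ for an $S_4$-datum whose local groups are generated by transpositions. Let $O$ be the set of two-element subsets of $\{1,2,3,4\}$, and let $\iota$ act on $O$ by taking complements. The \emph{Recillas construction} of $k$ is the tower $X_O\to X_{O/\iota}\to K$. The points of $X_O$ over $x$ are the effective combinations $\sum m_yy\le k^*(x)$ of degree two, with local degrees $\prod\binom{d_k(y)}{m_y}$. This is the construction of~\cite[Definition~2.9]{RZ}, extended to all $k$ as in~\cite[Remark~2.13]{RZ}.

\section{Homology with coefficients and the lifting theorem}\label{sec:homology}

\subsection{Cycles with coefficients}
Fix a $W$-datum on $K$, and let $M$ be a $W$-module. For a subgroup $U\subset W$, let $I_UM$ be the span of the elements $(u-1)m$ with $u\in U$ and $m\in M$. It suffices to let $u$ run over generators of $U$. We write $I_xM=I_{W_x}M$ and $M_x=M/I_xM$, and set
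\[
H_1(M)=\Ker\Big(\partial:\bigoplus_eM_e\to\bigoplus_vM_v\Big),\qquad
\partial(m\cdot e)=(g_em)\cdot\partial_1e-m\cdot\partial_0e .
\]
An equivariant map induces a map on $H_1$, which we denote by the same letter. By construction, $H_1(\ZZ[O])=H_1(X_O,\ZZ)$. If $K$ is a tree, then $H_1$ of a trivial module vanishes, so a map that factors through a trivial module induces zero.

Let $V$ be a real orthogonal representation of $W$. We identify $V/I_eV$ with the fixed space $V^{W_e}$ by orthogonal projection, and give $H_1(V)$ the inner product
\[
[\omega,\omega']=\sum_e\ell(e)\,(\omega_e,\omega'_e).
\]
Equivariant maps preserve the fixed spaces, so adjoint equivariant maps induce adjoint maps on $H_1$. For $V=\RR[O]$ with orthonormal basis $O$, an element of an orbit $D$ projects to a vector of squared length $1/|D|$. Hence $[\cdot,\cdot]$ is the \emph{integration pairing} $[\gamma,\gamma']=\sum_D\ell(D)\gamma(D)\gamma'(D)$ on $H_1(X_O,\RR)$.

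\subsection{Lifting cycles}
All our results rest on the following statement.

\begin{theorem}\label{thm:lifting}
Let $\varphi:M\to L$ be a surjection of $W$-modules with kernel $N$, and put
\[
N_0=I_GN+\sum_v(N\cap I_vM),\qquad \Omega(\varphi)=(N\cap I_GM)/N_0 .
\]
\begin{enumerate}
\item The cokernel of $\varphi:H_1(M)\to H_1(L)$ is isomorphic to $\Omega(\varphi)$.
\item Suppose that $L$ is a lattice on which $W$ acts faithfully, and that $G$ is normally generated by elements $w$ that act as reflections on $L\otimes\RR$ and satisfy
\begin{equation}\label{eq:good}
N\cap(w-1)M\subset N_0 .
\end{equation}
Then $\Omega(\varphi)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $M_x\to L_x$ is surjective, with kernel $N'_x=N/(N\cap I_xM)$. The snake lemma gives an exact sequence
\[
H_1(M)\longrightarrow H_1(L)\longrightarrow\Coker\partial_{N'}\longrightarrow\Coker\partial_M .
\]
In each cokernel, the edges of $T$ identify the summands at the various vertices, and every other edge imposes the relations $g_em=m$. Hence $\Coker\partial_M=M/I_GM$. Since $I_vN\subset N\cap I_vM$, we likewise have $\Coker\partial_{N'}=N/N_0$. The kernel of the last map is therefore $\Omega(\varphi)$.

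(2) Since $I_GN\subset N_0\subset N$, the subgroup $N_0$ is $G$-stable. So the set of reflections in $G$ that satisfy~\eqref{eq:good} is closed under conjugation, and it generates $G$. The unit normals of these reflections form a root system in the sense of~\cite[\S1.2]{Hu}. Such a system has a set of simple roots $\alpha_1,\dots,\alpha_r$. These are linearly independent, and their reflections $w_1,\dots,w_r$ generate $G$~\cite[\S\S1.3, 1.5]{Hu}.

Let $m\in N\cap I_GM$, and write $m=\sum(w_i-1)m_i$. The image under $\varphi$ of the $i$-th term lies in $\RR\alpha_i$, and these images add up to zero. Hence each of them is zero. By~\eqref{eq:good}, each term lies in $N_0$.
\end{proof}

\begin{corollary}\label{cor:lifting}
Suppose that $W$ acts faithfully on the lattice $L$, and that the local groups are generated by reflections and normally generate $G$. The last condition is automatic if $K$ is a tree. Then $H_1(M)\to H_1(L)$ is surjective for every equivariant surjection $M\to L$.
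\end{corollary}

\begin{proof}
Every element of a group $W_v$ satisfies~\eqref{eq:good}.
\end{proof}

\section{Tropical Prym--Tyurin varieties}\label{sec:tav}

\subsection{Integral tori and polarizations}
We use the language of~\cite[Section~4]{RZ}. An \emph{integral torus} $\Hom(\La,\RR)/\La'$ is given by a pair of lattices $(\La,\La')$ with a nondegenerate real pairing. Its dual is $(\La',\La)$. A homomorphism $h:(\La_1,\La_1')\to(\La_2,\La_2')$ is a pair of adjoint maps $h^\#:\La_2\to\La_1$ and $h_\#:\La_1'\to\La_2'$. It is \emph{injective} if $h_\#$ is injective with saturated image. It is a \emph{free isogeny} if $h^\#$ is bijective, and its kernel is then isomorphic to $\Coker h_\#$.

A \emph{polarization} is a map $\zeta:\La'\to\La$ such that $[\zeta(\cdot),\cdot]$ is symmetric and positive definite. Its pullback along $h$ is $h^\#\zeta h_\#$, and it is \emph{principal} if it is bijective. A principally polarized tropical abelian variety is thus the same as a lattice $\La$ with an inner product $q$, and we denote it by $\langle\La,q\rangle$. For example, $\Jac(X)=\langle H_1(X,\ZZ),[\cdot,\cdot]\rangle$.

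\begin{definition}\label{def:PT}
Let $E$ be a self-adjoint endomorphism of $H=H_1(X,\ZZ)$ with $E^2=mE$ and $m>0$. Using the integration pairing, we set
\[
P_d(X,E)=\big(H/\Ker E,\ (EH)^\sat\big),\qquad P_c(X,E)=\big(H/\Ker E,\ EH\big).
\]
We give $P_c(X,E)$ the principal polarization $E\gamma\mapsto\gamma$, so that $P_c(X,E)=\langle EH,\frac1m[\cdot,\cdot]\rangle$.
\end{definition}

The natural map $P_c(X,E)\to P_d(X,E)\subset\Jac(X)$ pulls back the polarization of $\Jac(X)$ to $m$ times the principal one. It is injective if and only if $EH$ is saturated in $H$.

\subsection{Tropical Prym varieties}
For a double cover $\pi:\tGa\to\Ga$, put
\[
\La_c=(1-\iota)H_1(\tGa,\ZZ),\qquad \La_d=\Ker\pi_*=\{c\in H_1(\tGa,\ZZ):\iota c=-c\}.
\]
A cycle $c\in\La_d\otimes\RR$ vanishes over the dilated edges. For a free edge $y$ we write $c(y)$ for the coefficient of $y^+$ in $c$. The projection $\frac12(1-\iota)$ identifies $H_1(\tGa,\ZZ)/\Ker(1-\iota)$ with $\frac12\La_c$. The Prym varieties of~\cite{RZ} are therefore
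\[
\Prym_c(\tGa/\Ga)=\langle\La_c,\tfrac12[\cdot,\cdot]\rangle,\qquad
\Prym_d(\tGa/\Ga)=(\tfrac12\La_c,\La_d).
\]
The polarization on $\Prym_d(\tGa/\Ga)^\vee=(\La_d,\frac12\La_c)$ induced by $\Prym_c(\tGa/\Ga)^\vee$ is $c\mapsto2c$.

We use the following fact~\cite[Proposition~4.18(2)]{RZ}. If $\pi$ is free, then $\La_c=\La_d$. If $\Ga$ is connected and $\Ga_\dil$ has $d\ge1$ components, then
\begin{equation}\label{eq:index}
[\La_d:\La_c]=2^{d-1}.
\end{equation}

\subsection{Weyl group covers of trees}\label{sec:weyl}
Let $R\subset V$ be an irreducible simply laced root system of rank at least two, normalized by $(\alpha,\alpha)=2$. Let $Q$ be its root lattice and $W$ its Weyl group. Consider a $W$-datum on a tree $K$ whose local groups are generated by reflections. Let $Q(x)\subset Q$ be spanned by the roots whose reflections lie in $W_x$, and let $V(x)=Q(x)\otimes\RR=I_xV$.

A \emph{flow} is a $1$-chain $z=(z_e)$ on $K$ with values in $V$ such that $(\partial z)_v\in V(v)$ for all $v$. It has a class in $H_1(V)$. Let $\La_R\subset H_1(V)$ be the lattice of classes of flows with $(\partial z)_v\in Q(v)$ for all $v$. Such a flow has values in $Q$, because $\pm z_e$ is the sum of $(\partial z)_v$ over the vertices on one side of $e$.

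\begin{theorem}\label{thm:weyl}
Let $\lambda$ be a primitive vector of the weight lattice and let $O=W\lambda$. Let $\sigma:\RR[O]\to V$ be the tautological map and $\tau$ its adjoint. Put $E=\tau\sigma$ and $m=|O|(\lambda,\lambda)/\dim V$. Then $\sigma H_1(X_O,\ZZ)=\La_R$, the map $E$ preserves $H_1(X_O,\ZZ)$ and satisfies $E^2=mE$, and $\tau$ induces an isomorphism
\[
\langle\La_R,[\cdot,\cdot]\rangle\cong P_c(X_O,E).
\]
In particular, $P_c(X_O,E)$ does not depend on $\lambda$.
\end{theorem}

\begin{proof}
Let $L=\sigma(\ZZ[O])$. Since $W$ is transitive on $R$ and $\lambda$ is primitive, $(L,\alpha)=(\lambda,Q)=\ZZ$ for each root $\alpha$. The reflection $w$ in $\alpha$ therefore satisfies $(w-1)L=\ZZ\alpha$. It follows that $Q\subset L$ and $I_xL=Q(x)$, so the image of $H_1(L)$ in $H_1(V)$ is $\La_R$. Corollary~\ref{cor:lifting} now gives $\sigma H_1(X_O,\ZZ)=\La_R$.

We have $\tau(z)=\sum_{\mu\in O}(\mu,z)\,\mu$, so $\tau(Q)\subset\ZZ[O]$. Hence $EH_1(X_O,\ZZ)=\tau(\La_R)$ consists of integral cycles. The self-adjoint operator $\sigma\tau$ on the irreducible representation $V$ is a scalar, and taking traces shows that $\sigma\tau=m$. Therefore $E^2=mE$ and $\frac1m[\tau\omega,\tau\omega']=[\omega,\omega']$.
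\end{proof}

\begin{example}\label{ex:weights}
For the first fundamental weight of $A_{n-1}$ we have $E=1$ on cycles. So the Jacobian of any $n$-gonal graph is the continuous Prym--Tyurin variety, of exponent $\binom{n-2}{k-1}$, of the associated cover of degree $\binom nk$, for $1\le k<n$. For the orbit $S$ of the vector weight of $D_n$ we have $E=1-\iota$, and we obtain $\Prym_c$. The orbits of sizes $27$, $56$ and $240$ of $E_6$, $E_7$ and $E_8$ give exponents $6$, $12$ and $60$.
\end{example}

\section{Compatibility of the \texorpdfstring{$n$}{n}-gonal construction and Prym--Tyurin varieties}\label{sec:proofs}

We now prove the theorems of the introduction. The local calculations are collected in lemmas that follow the proofs in which they are used. For a tower of degree $n\ge2$, we fix a datum as in Proposition~\ref{prop:datum} and consider the adjoint maps
\[
s:\ZZ[\Sigma]\to\ZZ[S],\quad s(\mu)=\sum_{i\in\mu}[i],\qquad\qquad
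t:\ZZ[S]\to\ZZ[\Sigma],\quad t([i])=\sum_{\mu\ni i}\mu .
\]
On cycles, $s$ replaces each edge of $\tPi$ by the combination of edges of $\tGa$ that defines it.

\subsection{Cycles on the $n$-gonal construction}
We begin with an arbitrary base.

\begin{theorem}\label{thm:base}
For any tower of degree $n\ge2$ over a connected graph $K$, the map
\[
s:H_1(\tPi,\ZZ)\longrightarrow A=\big\{\gamma\in H_1(\tGa,\ZZ):\pi_*\gamma\in f^*H_1(K,\ZZ)\big\}
\]
has cokernel $\Omega=\Omega\big(\ZZ[\Sigma]\to s(\ZZ[\Sigma])\big)$. Moreover:
\begin{enumerate}
\item If the local groups normally generate $G$, then $\Omega=0$. In particular, $sH_1(\tPi,\ZZ)=\La_d$ whenever $K$ is a tree.
\item If $G\supset W(D_n)$, then $\Omega=0$, except when $G=W(B_n)$ and $\pi$ is free. In that case $\Omega\cong\ZZ/2\ZZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=\ZZ[\Sigma]$ and $L=s(M)$. The lattice $L$ is spanned by one element $s(\mu)$ and the elements $[i]-[-i]$. It therefore consists of all $\sum a_i[i]$ such that $a_i+a_{-i}$ is independent of $i$. The group $W(B_n)$ acts faithfully on $L$, and its short and long reflections act as reflections.

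The labeling $\lambda_x$ maps $L$ onto the group of combinations $D$ of points of $\tGa$ with $\pi_*D\in\ZZ f^*(x)$. The kernel is spanned by two kinds of elements:
\begin{itemize}
\item $[i]-[-i]-[j]+[-j]$, where $\lambda_x(i)=\lambda_x(j)$ lies over a free point and $i\neq j$;
\item $[i]-[-i]$, where $\lambda_x(i)$ lies over a dilated point.
\end{itemize}
Each of them has the form $(1-w)s(\mu)$ with $w\in W_x$ a reflection, so the kernel is $I_xL$. This identifies $H_1(L)$ with $A$, because $f^*$ is an injective chain map. The first claim now follows from Theorem~\ref{thm:lifting}, and (1) from Corollary~\ref{cor:lifting}.

Suppose that $G=W(D_n)$, and let $w$ be a long reflection. The $w$-fixed elements of $L$ are spanned by the images of the $w$-fixed sections. So if $(w-1)m\in N$, then $m$ is the sum of a $w$-fixed element and an element of $N$, and $(w-1)m\in I_GN$. Hence~\eqref{eq:good} holds, and $\Omega=0$.

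Suppose that $G=W(B_n)$. Call $(w-1)(w'-1)\mu$ a \emph{square} if $w\ne w'$ are short reflections and $\mu\in\Sigma$. Squares lie in $N$. Modulo squares, $M$ is generated by one section and its $n$ neighbors. Since $L$ has rank $n+1$, the squares span $N$. The group $G$ permutes them transitively, and the negative of a square is a square. Hence $\Omega=N/N_0$ has order at most two and is generated by any square. If $\pi$ is dilated, some $W_v$ contains a short reflection, so $N_0$ contains a square and $\Omega=0$.

Finally let $\pi$ be free, so that all $W_v\subset W(D_n)$. Let $x_i(\mu)=1$ if $-i\in\mu$ and $x_i(\mu)=0$ otherwise, for $1\le i\le n$, and put $h=\sum x_i$. Define $\psi:M\to\FF_2$ on sections by
\[
\psi=\sum_{i<j}x_ix_j\equiv\lfloor h/2\rfloor\pmod 2 .
\]
Then $\psi$ takes the value $1$ on squares. Permutations of the indices fix $\psi$, and a short reflection changes it by a sum of functions $x_j$, which vanish on $N$. Thus $\psi(I_GN)=0$. If $\sum m_\mu\mu\in N\cap I_vM$, then $\sum m_\mu h(\mu)=0$, and the sum of the $m_\mu$ with $h(\mu)$ odd is zero. Hence $\sum m_\mu\lfloor h(\mu)/2\rfloor=0$. So $\psi(N_0)=0$, and $\Omega\neq0$.
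\end{proof}

\subsection{The duality theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
On sheets we have
\[
ts(\mu)=\sum_\nu\big(n-\delta(\mu,\nu)\big)\nu,\qquad
st[i]=2^{n-2}\Big([i]-[-i]+\sum_{j\in S}[j]\Big),\qquad
t\big([i]+[-i]\big)=\sum_\mu\mu .
\]
Since $K$ is a tree, these give the following identities on cycles:
\[
ts=\tE,\qquad st=2^{n-2}(1-\iota),\qquad t(1+\iota)=0 .
\]
Let $H=H_1(\tPi,\ZZ)$. By Theorem~\ref{thm:base} we have $sH=\La_d$, and $st=2^{n-1}$ on $\La_d$. Hence $\tE^2=2^{n-1}\tE$, and $s$ induces an isomorphism $\Phi^\#:H/\Ker\tE\to\La_d$. For $\gamma\in H_1(\tGa,\ZZ)$, the cycle $t(\frac12(1-\iota)\gamma)=t\gamma$ is integral. So $t$ defines a map $\Phi_\#:\frac12\La_c\to(\tE H)^\sat$. These two maps are adjoint, and they define a free isogeny $\Phi$. The pullback of the polarization is $c\mapsto stc=2^{n-2}\cdot2c$. This proves (1).

Put $\La^\sharp=\{c\in\La_d\otimes\RR:\frac12t(c)\in H\}$. Then $(\tE H)^\sat=\frac12t(\La^\sharp)$, so
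\[
\Ker\Phi\cong\La^\sharp/\La_c .
\]
The polarization of $P_d(\tPi,\tE)$ and its pullback have cokernels $\La_d/2^{n-2}\La^\sharp$ and $\La_d/2^{n-2}\La_c$. Their orders differ unless $\La^\sharp=\La_c$, which proves the second assertion of (2).

It remains to compare $\La^\sharp$ with $\La_c$. If $\pi$ is free, Lemma~\ref{lem:sharp} gives $\La^\sharp\subset\La_d=\La_c$. This agrees with (2) and (3), since $d=d'=0$ and there is no obstruction. If $\pi$ is dilated, Lemma~\ref{lem:parity} shows that $(\La^\sharp\cap\La_d)/\La_c\cong(\ZZ/2\ZZ)^{d-d'}$, and that $\La^\sharp\subset\La_d$ exactly when there is no obstruction. This proves (2) and (3).
\end{proof}

\begin{example}
Each condition in Theorem~\ref{thm:A}(2) can fail while the other holds. Let $\Ga$ consist of two dilated vertices joined by several free edges, and let $f$ be the degree two map to a star that folds each edge in half. Then $d=2$, $d'=1$, and $\Ker\Phi$ has order two. Next, let $\Ga$ be a theta graph mapping with degree three to a segment, with exactly one dilated edge. Then $d=d'=1$, but the two free edges form an obstruction.
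\end{example}

\begin{lemma}\label{lem:sharp}
A cycle $c\in\La_d\otimes\RR$ lies in $\La^\sharp$ if and only if, for each edge $e$ of $K$, the numbers $2^{b(e)}c(y)$, with $y$ ranging over the free edges above $e$, are integers with even sum.
\end{lemma}

\begin{proof}
Put $a_y=d_f(y)$ and $x_y=2^{b(e)}c(y)$. Over $e$, the cycle $c$ is represented by the vector in $\RR[S]$ with entries $\pm c(y)/a_y$ on the sheets of $y^\pm$, and zero on the other sheets. By~\eqref{eq:degree}, the coefficient of an edge $D$ over $e$ in $\frac12t(c)$ is
\[
\frac{d_p(D)}2\sum_y\frac{2k_y-a_y}{a_y}\,c(y)=\frac12\sum_yr_yx_y,\qquad
r_y=\left[\binom{a_y-1}{k_y-1}-\binom{a_y-1}{k_y}\right]\prod_{y'\ne y}\binom{a_{y'}}{k_{y'}} .
\]
Taking each $k_y\in\{0,a_y\}$ gives $r_y=\pm1$ with arbitrary signs. These coefficients are all integers only if the $x_y$ are integers with even sum. Conversely, for any $D$ all the $r_y$ are congruent to $\prod_{y'}\binom{a_{y'}}{k_{y'}}$ modulo $2$, so this condition is also sufficient.
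\end{proof}

\begin{lemma}\label{lem:parity}
Assume that $\pi$ is dilated. Then $(\La^\sharp\cap\La_d)/\La_c\cong\FF_2^{d-d'}$. Furthermore, $\La^\sharp\subset\La_d$ if and only if there is no obstruction.
\end{lemma}

\begin{proof}
For $c\in\La_d$, let $\bar c$ be the $\FF_2$-chain on $\Ga$ with coefficient $c(y)$ on each free edge $y$ and zero on the dilated edges. Its boundary is supported on $\Ga_\dil$. Adding up the coefficients of $\partial\bar c$ on each component of $\Ga_\dil$ gives a vector $\phi(c)\in\FF_2^d$ with coordinate sum zero.

A walk in $\Ga$ between two dilated vertices lifts to $\tGa$, and applying $1-\iota$ to a lift gives a cycle $c\in\La_d$. On the free edges, $\bar c$ agrees with the walk modulo $2$. Since $\Ga$ is connected, $\phi$ maps $\La_d$ onto the vectors with sum zero. If $c=(1-\iota)\gamma\in\La_c$, then $\bar c$ differs from the cycle $\pi_*\gamma$ by a chain in $\Ga_\dil$, so $\phi(c)=0$. By~\eqref{eq:index}, $\Ker\phi=\La_c$.

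Contract each component of $K_\dil$ to a \emph{special vertex}. The result is a tree $\overline K$ whose edges are the edges of $K$ with $b(e)=0$. Suppose that $c\in\La_d\otimes\RR$ is integral over these edges. Let $\kappa(c)$ be the $\FF_2$-chain on $\overline K$ with coefficient $\sum_{f(y)=e}c(y)$ on $e$. Since $c$ is a cycle, $\partial\kappa(c)$ is supported on the special vertices.

For $c\in\La_d$, the boundary $\partial\kappa(c)$ is the image of $\phi(c)$ under the surjection $\FF_2^d\to\FF_2^{d'}$ induced by $f$. A chain on a tree is determined by its boundary, and $\La^\sharp\cap\La_d=\{c\in\La_d:\kappa(c)=0\}$ by Lemma~\ref{lem:sharp}. This proves the first claim. It also shows that every chain on $\overline K$ with boundary supported on the special vertices lies in $\kappa(\La_d)$.

Suppose that $\La^\sharp\not\subset\La_d$. Since $2^n\La^\sharp\subset\La_d$, there is $c\in\La^\sharp\setminus\La_d$ with $2c\in\La_d$. By Lemma~\ref{lem:sharp}, the free edges $y$ with $2c(y)$ odd form an obstruction.

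Conversely, let $Z$ be an obstruction. It decomposes into closed walks and walks between dilated vertices. Join each closed walk to a dilated vertex by a path traversed twice, and lift all the walks as above. This gives $c'\in\La_d$ whose odd coefficients are exactly those on $Z$. The cycle $c'/2$ satisfies the condition of Lemma~\ref{lem:sharp} over the edges with $b(e)\ge1$, and it is integral over the other edges. Choose $c''\in\La_d$ with $\kappa(c'')=\kappa(c'/2)$. Then $c'/2-c''\in\La^\sharp\setminus\La_d$.
\end{proof}

\subsection{Free double covers}
We use Section~\ref{sec:weyl} with $R=D_n$. Thus $V=\RR^n$, and $Q$ consists of the integer vectors with even coordinate sum. Put $\be_{-i}=-\be_i$, and identify a section $\mu$ with the weight $\frac12\sum_{i\in\mu}\be_i$. Name the two orbits of sections so that $\Pi=X_{\Sigma_+}$.

Let $L$ be the span of $\Sigma_+$, so that $L=Q+\ZZ\mu$ for any $\mu\in\Sigma_+$, and let $L^*$ be its dual lattice. If $n$ is odd, then $L^*=Q$. If $n$ is even, then $[L^*:Q]=2$, and the vectors in $L^*\setminus Q$ have all coordinates in $\frac12+\ZZ$.

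For $y\in f^{-1}(x)$, let $u_y$ be the sum of the $\be_i$ with $\lambda_x(i)=y^+$. These vectors form a basis of $V^{W_x}=V(x)^\perp$. The $W_x$-fixed sections are the vectors $\frac12\sum_y\pm u_y$, and they correspond to the points of $\tPi$ of local degree one. By~\eqref{eq:local} we have $Q\cap V(x)=Q(x)$. Hence $\La_R$ consists of the classes of all flows with values in $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $(\mu,\nu)=\frac n4-\frac12\delta(\mu,\nu)$. So on cycles, $E$ is the endomorphism $\tau\sigma$ of Theorem~\ref{thm:weyl} for the orbit $\Sigma_+$, whose exponent is $2^{n-3}$. Applying that theorem to the orbits $S$ and $\Sigma_+$ gives
\[
\Prym(\tGa/\Ga)\cong\langle\La_R,[\cdot,\cdot]\rangle\cong P_c(\Pi,E),
\]
which proves (1).

For (2), we must decide when $\tau(\La_R)$ is saturated in $H=H_1(\Pi,\ZZ)$. If $\omega\in\La_R$ and $\tau\omega\in qH$ for a prime $q$, then applying $\sigma$ gives $2^{n-3}\omega\in q\La_R$. So only $q=2$ matters.

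Assume that $K_\Pi$ is empty or connected. Let $\omega$ be the class of a flow $z$ with values in $Q$, and suppose that $\tau\omega\in2H$. By Lemma~\ref{lem:half}(2), there are $z'_e\in L^*$ with $z_e\in2z'_e+V(e)$. Then $z'$ is a flow of class $\omega/2$. Its reduction modulo $Q$ is a chain $\eta$ on $K$ with coefficients in $L^*/Q$. By Lemma~\ref{lem:half}(1), $\partial\eta$ is supported on $K_\Pi$.

Removing an edge not in $K_\Pi$ leaves a component of $K$ that misses $K_\Pi$, so $\eta$ vanishes on that edge. For $e\in K_\Pi$, Lemma~\ref{lem:half}(1) allows us to change $z'_e$ by an element of $V(e)$ so that $z'_e\in Q$. Hence $\omega/2\in\La_R$, and $\tau(\La_R)$ is saturated.

Conversely, let $v_0,v_1\in K_\Pi$ be vertices separated by an edge $e\notin K_\Pi$. By Lemma~\ref{lem:half}(1), we can choose $\xi_j\in(V(v_j)\cap L^*)\setminus Q$. Since $\tGa$ is connected, the lattice $\sum_vQ(v)$ contains $\be_i-\be_j$ for all $i,j\in S$, so it equals $Q$. We can therefore write $-\xi_0-\xi_1=\sum_v\alpha_v$ with $\alpha_v\in Q(v)$. There is a unique flow $z$ with
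\[
\partial z=\xi_0\cdot v_0+\xi_1\cdot v_1+\sum_v\alpha_v\cdot v .
\]
It has values in $L^*$, so its class $\omega$ satisfies $\tau\omega\in H$ and $2\omega\in\La_R$. On the other hand, $z_e\notin Q$ and $V(e)\cap L^*\subset Q$, so $z_e\notin Q+V(e)$. Thus $\omega\notin\La_R$, and $\tau(\La_R)$ is not saturated.
\end{proof}

\begin{example}
Injectivity can fail for every even $n\ge4$. Let $K$ be a star with three leaves. Assign the group of permutations of $\be_1,\dots,\be_n$ to two of the leaves, the group generated by the reflection in $\be_1+\be_2$ to the third, and the trivial group to all other points. Then $\tGa$ is connected. For the half containing the section $\{1,\dots,n\}$, the subgraph $K_\Pi$ consists of the first two leaves.
\end{example}

\begin{lemma}\label{lem:half}
Let $x$ be a point of $K$.
\begin{enumerate}
\item We have $V(x)\cap L^*\not\subset Q$ if and only if $x\in K_\Pi$. In particular, $K_\Pi$ is a subgraph.
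\item Let $z\in Q$, and suppose that $\sum_{\mu\in D}(\mu,z)$ is even for every $W_x$-orbit $D\subset\Sigma_+$. Then $z\in2L^*+V(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $y\in f^{-1}(x)$ even or odd according to the parity of $d_f(y)$. Changing the sign of $u_y$ in a fixed section preserves its half if and only if $y$ is even.

(1) The space $V(x)$ contains a vector $\xi$ with all coordinates in $\frac12+\ZZ$ if and only if all $y$ are even. In that case all fixed sections lie in one half, and any such $\xi$ is orthogonal to them. If they lie in $\Sigma_+$, then $\xi\in L^*$. Otherwise, changing one element of a fixed section gives $\mu\in\Sigma_+$ with $(\xi,\mu)\notin\ZZ$, so $\xi\notin L^*$.

(2) The projection of $L^*$ to $V^{W_x}$ is the dual lattice of $L\cap V^{W_x}$. So it suffices to show that $z$ pairs evenly with $L\cap V^{W_x}$. Put $c_y=(u_y,z)\in\ZZ$.

Suppose that $\Sigma_+$ contains a fixed section $\mu$. Then $(\mu,z)$ is even. The same is true after changing the sign at one even point, or at two odd points. Hence $c_y$ is even for even $y$, and the $c_y$ for odd $y$ all have the same parity. The lattice $Q\cap V^{W_x}$ consists of the integral combinations $\sum m_yu_y$ with $\sum_{y\text{ odd}}m_y$ even, so it pairs evenly with $z$. Together with $\mu$, it generates $L\cap V^{W_x}$.

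Suppose that $\Sigma_+$ contains no fixed section. Then all $y$ are even, and $L\cap V^{W_x}$ is spanned by the $u_y$. Fix $y$, and change one element over $y$ in the section $\frac12\sum_{y'}u_{y'}$. The orbit $D$ of the resulting section lies in $\Sigma_+$, and
\[
\sum_{\mu\in D}(\mu,z)=\frac{d_f(y)}2\sum_{y'}c_{y'}-c_y .
\]
The sum $\sum c_{y'}$ is even because $z\in Q$. Hence $c_y$ is even.
\end{proof}

\subsection{The Recillas theorem over an arbitrary base}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use the $S_4$-datum and the set $O$ of Section~\ref{sec:recillas}. Let $V\subset\RR^4$ be the hyperplane of vectors with sum zero, and let $\sigma:\RR^4\to V$ be the orthogonal projection. Then $H_1(V)$ is the kernel of $k_*$ on $H_1(\Pi,\RR)$, and $\sigma$ induces $\pr$.

Define $\rho:\RR[O]\to V$ by $\rho\{i,j\}=\sigma(\be_i+\be_j)$. These six vectors form an orthonormal basis of $V$ together with its negatives, so $\rho^*\rho=1-\iota$ and $\rho\rho^*=2$. Hence $\rho^*$ induces an isomorphism
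\[
\langle\rho H_1(\tGa,\ZZ),[\cdot,\cdot]\rangle\cong\Prym_c(\tGa/\Ga).
\]
Put $L=\rho(\ZZ[O])$. We show that $\rho H_1(\tGa,\ZZ)$ and the lattice in the statement are both equal to the image of $H_1(L)$ in $H_1(V)$.

The kernel $N$ of $\ZZ[O]\to L$ consists of the $\iota$-invariant elements, and is isomorphic to $\ZZ[O/\iota]$. An element of $N\cap I_G\ZZ[O]$ has coefficient sum zero on each $G$-orbit of $O/\iota$, so it lies in $I_GN$. By Theorem~\ref{thm:lifting}(1), the map $H_1(\tGa,\ZZ)\to H_1(L)$ is surjective.

Let $M^\ev\subset\ZZ^4$ be the sublattice of vectors with even sum. It is spanned by the $\be_i+\be_j$ with $i\ne j$, so $\sigma$ maps it onto $L$. The kernel $\ZZ(1,1,1,1)$ meets $I_GM^\ev$ trivially, so $H_1(M^\ev)\to H_1(L)$ is surjective as well. For a transposition $w$ we have $(w-1)M^\ev=(w-1)\ZZ^4$, and hence $I_xM^\ev=I_x\ZZ^4$. Thus $M^\ev_x$ is the group of combinations of points of $k^{-1}(x)$ of even degree, and
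\[
H_1(M^\ev)=\{\gamma\in H_1(\Pi,\ZZ):k_*\gamma\in2H_1(K,\ZZ)\}.\qedhere
\]
\end{proof}

We finish by asking whether every double cover of a trigonal graph has a Jacobian as its continuous Prym variety. The answer is yes if no dilated point has local degree one, and no in general.

\begin{corollary}
Let $\tGa\to\Ga\to K$ be a tower of degree three over a tree, with $d_f(y)\ge2$ at every dilated point $y$. Then $\Prym_c(\tGa/\Ga)$ is the Jacobian of a degree four cover of $K$.
\end{corollary}

\begin{proof}
Replace each $W_x$ by the subgroup generated by its long reflections. This does not change $X_S$, because $W(D_a)$ is transitive on $\{\pm1,\dots,\pm a\}$ for $a\ge2$. Now apply Theorem~\ref{thm:weyl} and Example~\ref{ex:weights} to $D_3=A_3$.
\end{proof}

\begin{example}
A single dilated vertex of local degree one can make the conclusion false. Let $K$ be a star with six edges, of lengths $\frac12,\frac12,\frac12,\frac12,\varepsilon,\varepsilon$. Take trivial groups on the edges and the group generated by $(3,-3)$ at the center. At the leaves, take the groups generated by the reflections in
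\[
\be_1-\be_3,\quad\be_1-\be_3,\quad\be_2-\be_3,\quad\be_2-\be_3,\quad\be_1-\be_2,\quad\be_1+\be_2 .
\]
The resulting tower has exactly one dilated point. Its lattice $\La_c=\La_d$ is
\[
\{x\in\ZZ^6:x_1+x_2+x_5+x_6=x_3+x_4-x_5+x_6=0\},
\]
with the form $x_1^2+\dots+x_4^2+2\varepsilon(x_5^2+x_6^2)$. The first four coordinates identify it with the root lattice $D_4$, and the form tends to the standard one as $\varepsilon\to0$.

We apply Conway's test by conorms~\cite{Co}. For a lattice $\La$ with an inner product, let $\nu(z)$ be the least squared length in the class $z\in\La/2\La$. For a nonzero homomorphism $\chi:\La/2\La\to\FF_2$, put $F(\chi)=\sum_z(-1)^{\chi(z)}\nu(z)$. In a Jacobian, $\nu(z)$ is the total length of the $\FF_2$-cycle $z$, that is, $\nu(z)=\frac12\sum_e\ell(e)(1-(-1)^{z(e)})$. Orthogonality of characters then gives $F(\chi)\le0$.

For $D_4$, take $\chi=x_1+x_2$. There are twelve classes with $\nu=2$, and $\chi$ vanishes on four of them. There are three classes with $\nu=4$, and $\chi$ vanishes on all of them. So $F(\chi)=2(4-8)+12>0$. By continuity, $\Prym_c(\tGa/\Ga)$ is not the Jacobian of any metric graph when $\varepsilon$ is small.
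\end{example}

\end{document}
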